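\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\title{Sets without square differences modulo a squarefree integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a squarefree integer $m$, let $r(m)$ be the largest size of a set $A\subset\Z_m$ such that $A-A$ contains no nonzero square. Ruzsa conjectured that $r(m)\le\sqrt m$. The best exponent known for all squarefree $m$ has been $1-c$, where $c>0$ is extremely small. We prove that $r(m)\le m^{7/8+o(1)}$. The proof weights configurations in a product of Paley digraphs one prime at a time, and its only arithmetic input is Weil's bound. The conjectured exponent $1/2$ remains open.
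\end{abstract}

\maketitle

\section{Introduction}

In what follows, $p$ is an odd prime, $\chi$ is the quadratic character of $\F_p$, and $Q_p$ is the set of squares in $\F_p$, including $0$. We write $X\ll Y$ or $X=O(Y)$ if $|X|$ is at most a constant multiple of $Y$.

Let $r(m)$ be the maximum size of a set $A\subset\Z_m$ in which no two distinct elements differ by a square of $\Z_m$. This function comes from Ruzsa's work \cite{R84} on the Furstenberg--S\'ark\"ozy theorem. For squarefree $m$, he turned such a set into a subset of $\{1,\ldots,X\}$ without square differences, of size $\gg_m X^{(1+\log_m r(m))/2}$. He conjectured that $r(m)\le\sqrt m$ for every squarefree $m$, which would make $3/4$ the limit of his construction. (Krachun \cite{K26} has since passed $3/4$ with a different construction.) One case of the conjecture has long been known.

\begin{thm}[Ruzsa]\label{thmR}
If $m$ is a product of distinct primes congruent to $1$ modulo $4$, then $r(m)\le\sqrt m$.
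\end{thm}

For these primes $Q_p=-Q_p$, so the relevant Cayley graphs are undirected and eigenvalue bounds multiply over the primes. If $p\equiv3\pmod4$, then $Q_p\cap(-Q_p)=\{0\}$, and one has a tournament instead. Gabdullin \cite{G18} handled such primes at a cost depending on their number.

\begin{thm}[Gabdullin]\label{thmG}
If $m$ is squarefree and has $n\ge1$ odd prime factors, then $r(m)\le(10n)^{2n}\sqrt m$.
\end{thm}

Ford and Gabdullin \cite{FG21} later went slightly below $\sqrt m$ for almost all $m$. The difficult moduli are those with many prime factors, such as the product of all primes up to some point, for which Theorem~\ref{thmG} is worse than the trivial bound. The first power saving valid for every modulus follows from a recent theorem of OpenAI \cite{O26}, which answered a question of Green and Sawhney \cite{GS}.

\begin{thm}[OpenAI]\label{thmO}
There is $c>0$ such that every subset of $\{1,\ldots,X\}$ without nonzero square differences has size $O(X^{1-c})$. In particular, $r(m)\ll m^{1-c}$.
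\end{thm}

The proof gives $c=a_0/(24!)^{161}$ for a small constant $a_0$. To our knowledge, no exponent of reasonable size has been available for general squarefree $m$. Our main result supplies one.

\begin{thm}\label{main1}
For every $\epsilon>0$ and every squarefree $m$,
$$
r(m)\ll_\epsilon m^{7/8+\epsilon}.
$$
\end{thm}

We emphasize that this falls short of Ruzsa's conjecture. It is deduced from the following statement, in which the primes may repeat.

\begin{thm}\label{main2}
For all $\epsilon,C>0$ there is $p_0$ with the following property. Let $p_1,\ldots,p_N\ge p_0$ be primes with $\sum_i p_i^{-C}\le1$. If $A\subset\prod_i\F_{p_i}$ and $(A-A)\cap\prod_iQ_{p_i}=\{\mathbf0\}$, then
$$
|A|\le(p_1\cdots p_N)^{7/8+\epsilon}.
$$
\end{thm}

Following Xu and Yip \cite{XY}, let $D_G(J,N)$ be the maximum size of $A\subset G^N$ with $(A-A)\cap J^N=\{\mathbf0\}$. The linear algebra bound of Blokhuis and Heged\H{u}s (see \cite[Theorem 1.2]{XY}) gives $D_{\F_p}(Q_p,N)\le((p+1)/2)^N$. In the other direction, if $g$ is a non-square, then products of the line $\{(x,gx):x\in\F_p\}$ show that $D_{\F_p}(Q_p,N)\ge p^{\lfloor N/2\rfloor}$. Taking all primes equal in Theorem~\ref{main2}, we get the next corollary.

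\begin{cor}\label{corD}
Let $\epsilon,C>0$. If $p$ is sufficiently large and $N\le p^C$, then $D_{\F_p}(Q_p,N)\le p^{(7/8+\epsilon)N}$.
\end{cor}

Our argument may be compared with the treatment of sets $J$ with $J\cap(-J)=\{0\}$ in \cite{XY}, which builds on work of Huang, Klurman, and Pohoata. There one chooses a weight supported on $J$ in a single coordinate, with a spectral property that survives tensor products, and equips the Cayley graph with the product weight. The property used in \cite{XY} is the vanishing of many eigenvalues. For $J=Q_p$ this can save only a factor $2$ per prime. Positivity would save more, but the eigenvalues are real parts of products of Gauss sums, and their arguments add up. A related obstruction over the integers was proved by Fan and Lott; see the discussion in \cite{FLMMR}. We also use a product weight, but put it on tuples of points rather than on pairs. On tuples a form of positivity, known as reflection positivity, is compatible with directed edges.

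Reflection positive weights were brought to this subject in \cite{O26}, and we also take from that paper a majority rule for placing the edges of a tuple. In \cite{O26} the final saving is divided by the number of points in the tuple. Our main contribution is a weight (Proposition~\ref{local}) which saves $p^{1/8-\epsilon}$ for each point, however long the tuple is. It is a sum of character sums indexed by graphs. The use of auxiliary vertices and minimum vertex separators in its analysis comes from the planted clique lower bound of Barak, Hopkins, Kelner, Kothari, Moitra, and Potechin \cite{BHKKMP}. Their proof relies on norm bounds for random graphs, and Kunisky and Yu \cite{KY} observed that these can fail for Paley graphs. We avoid such bounds by ordering the graphs so that every term of uncertain sign is dominated by positive terms.

\medskip

Section~\ref{prelim} collects the tools. In Section~\ref{secmain} we state Proposition~\ref{local} and deduce Theorem~\ref{main1} and Theorem~\ref{main2} from it. The proposition is proved in Section~\ref{seclocal}, and Section~\ref{conclusion} discusses what is left open.

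\section{Preliminaries}\label{prelim}

\subsection{Character sums over graphs}
An \emph{oriented graph} is a finite directed graph without loops and with at most one edge on each pair of vertices. Adjacency and paths always refer to the underlying undirected graph, and a path may consist of one vertex. For an oriented graph $\Gamma$ with vertex set $V$ and a map $z:V\to\F_p$, put
$$
\chi_\Gamma(z)=\prod_{(a,b)\in E(\Gamma)}\chi(z_b-z_a).
$$

\begin{thm}[Weil; see {\cite[Theorem 5.41]{LN}}]\label{weil}
If $P\in\F_p[y]$ has a simple root, then $\big|\sum_{y\in\F_p}\chi(P(y))\big|\le(\deg P)\sqrt p$.
\end{thm}

The exponent $7/8$ in our results comes from the next lemma.

\begin{lem}\label{graphsum}
Let $\Gamma$ be an oriented graph on $V=V_0\sqcup V_1$ in which no vertex of $V_1$ is isolated. For every injective map $V_0\to\F_p$, the sum of $\chi_\Gamma(z)$ over its injective extensions $z:V\to\F_p$ is $O(p^{7|V_1|/8})$. The implied constant depends only on $|V|$.
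\end{lem}

\begin{proof}
Choose a maximal family of vertex-disjoint three-vertex paths inside $V_1$, say $t$ of them. The rest of $V_1$ induces a graph consisting of $e$ disjoint edges and $i$ further vertices, so $|V_1|=3t+2e+i$. We estimate the sum in two ways.

First, $V_1$ contains an independent set $I$ of size $e+i$. Fix the values outside $I$. The summand becomes $\pm\prod_{b\in I}g_b(z_b)$, where $g_b(y)=\prod_{a\sim b}\chi(y-z_a)$ for values $y$ not yet used, and $g_b(y)=0$ for the others. By Theorem~\ref{weil}, $\sum_yg_b(y)\ll\sqrt p$. By inclusion-exclusion, the sum over distinct values $z_b$ is a bounded linear combination, over the partitions $\mathcal P$ of $I$, of the products $\prod_{K\in\mathcal P}\sum_y\prod_{b\in K}g_b(y)$. The factor belonging to $K$ is $O(p^{|K|/2})$, trivially so if $|K|\ge2$. Hence the whole sum is $O(p^{|V_1|-(e+i)/2})$.

Second, let $X$ consist of the middle vertices of the $t$ paths and one end of each of the $e$ edges. Let $Y$ consist of the other $2t+e$ vertices of these paths and edges. There is a map $\pi:Y\to X$, at most two-to-one, with $\pi(b)\sim b$. Fix the values outside $X\cup Y$ and call the remaining sum $\Sigma$. The Cauchy--Schwarz inequality in the variables indexed by $Y$ gives
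$$
|\Sigma|^2\le p^{|Y|}\sum_{x,x'}\prod_{b\in Y}\bigg|\sum_{y\notin x(X)\cup x'(X)}\ \prod_{a\in X,\ a\sim b}\chi\big((y-x_a)(y-x'_a)\big)\bigg|,
$$
where $x,x'$ run over the injective maps $X\to\F_p$. There are $O(p^{2|X|-j})$ pairs with $|x(X)\cap x'(X)|=j$. For such a pair, all but at most $2j$ vertices $b$ have $x_{\pi(b)}\notin x'(X)$. For those $b$ the inner sum is $O(\sqrt p)$, since $x_{\pi(b)}$ is a simple root. The product over $b$ is therefore $O(p^{|Y|/2+j})$, and $|\Sigma|^2\ll p^{2|X|+3|Y|/2}$. Hence the whole sum is $O(p^{|V_1|-(2t+e)/4})$.

The larger of the two savings is at least
\[
\frac14\cdot\frac{e+i}2+\frac34\cdot\frac{2t+e}4=\frac{6t+5e+2i}{16}\ge\frac{|V_1|}8.\qedhere
\]
\end{proof}

\subsection{Reflection positivity}
Fix a positive integer $k$, and set
$$
H=\Z_6^{4k-1},\qquad d=|H|.
$$
Our tuples are indexed by $H$. A coordinate $i$ and an element $t\in\Z_6$ determine a \emph{cut} of $H$ into
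$$
H_+=\{u:u_i\in\{t,t+1,t+2\}\}\quad\text{and}\quad H_-=H\setminus H_+.
$$
The \emph{reflection} $\theta$ of the cut replaces $u_i$ by $2t-1-u_i$, and it exchanges $H_+$ and $H_-$. Let $X$ be a finite set. At each cut, a function $\Lambda:X^H\to\R$ defines a bilinear form on functions $F,G:X^{H_+}\to\R$ by
$$
\Lambda(F,G)=\sum_{x\in X^H}\Lambda(x)\,F(x|_{H_+})\,G\big((x\circ\theta)|_{H_+}\big).
$$
We call $\Lambda$ \emph{reflection positive} if this form is symmetric and positive semidefinite at every cut. Kronecker products of positive semidefinite matrices are positive semidefinite, so a tensor product of reflection positive functions is reflection positive.

If $\Lambda\ge0$ and $f:X\to[0,\infty)$, write
$$
\|f\|_\Lambda=\bigg(\sum_{x\in X^H}\Lambda(x)\prod_{u\in H}f(x_u)\bigg)^{1/d}.
$$
The following is a case of the chessboard estimate \cite{FILS}. We include the short proof.

\begin{lem}\label{chess}
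Let $\Lambda\ge0$ be reflection positive, let $f,g:X\to[0,\infty)$, and let $K\subset H$. Then
$$
Z(K):=\sum_{x\in X^H}\Lambda(x)\prod_{u\in K}g(x_u)\prod_{u\notin K}f(x_u)\le\|g\|_\Lambda^{|K|}\,\|f\|_\Lambda^{d-|K|}.
$$
\end{lem}

\begin{proof}
For a cut, put $K_\pm=(K\cap H_\pm)\cup\theta(K\cap H_\pm)$. Then $|K_+|+|K_-|=2|K|$, and $Z(K)^2\le Z(K_+)Z(K_-)$ by Cauchy--Schwarz. In $\Z_6$, suitable cuts turn a point into an interval of length $2$, then $4$, then $6$. Treating the coordinates in turn, we see that a sequence of operations $K\mapsto K_+$ takes any nonempty set to $H$. By complementation, some sequence takes any proper subset to $\emptyset$.

It follows that if $Z(H)=0$ or $Z(\emptyset)=0$, then $Z(K)=0$ for every nonempty proper $K$, and the lemma holds. Otherwise, consider the ratio of the two sides of the inequality. If $K$ maximizes it, then so do $K_+$ and $K_-$, for every cut. The maximum is thus attained at $H$ or at $\emptyset$, where the ratio is $1$.
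\end{proof}

We also need a strictly positive example. A similar weight is used in \cite{O26}.

\begin{lem}\label{strict}
For every nonempty finite set $X$, there is $\omega_X:X^H\to\R$ whose form is symmetric and positive definite at every cut.
\end{lem}

\begin{proof}
Let $J(u,v)=0$ unless $u$ and $v$ differ in exactly one coordinate. In that case, let $J(u,v)=2$ if the difference is $\pm1$, and $J(u,v)=1$ otherwise. Put $\omega_X(x)=\exp\big(\sum_{\{u,v\}}J(u,v)1_{x_u=x_v}\big)$, which is invariant under all reflections. At a cut, the pairs lying on one side only rescale the rows and columns of the matrix of the form by the same positive factors. What remains is the matrix with entries
$$
\exp\bigg(\sum_{u,v\in H_+}J(u,\theta v)1_{y_u=y'_v}\bigg),\qquad y,y'\in X^{H_+}.
$$
The matrix $(J(u,\theta v))_{u,v\in H_+}$ is a direct sum of copies of the positive definite matrix $\left(\begin{smallmatrix}2&1&1\\1&1&1\\1&1&2\end{smallmatrix}\right)$. So the entries have the form $\exp\langle w_y,w_{y'}\rangle$ for distinct Euclidean vectors $w_y$. Such a matrix is positive definite, because the Gaussian kernel is.
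\end{proof}

\subsection{Boxes}
For $a\in\Z_6$, let $a^+=a+2$ if $a$ is even and $a^+=a-2$ if $a$ is odd. This map has order $3$ at every point, and it commutes with each reflection $a\mapsto2t-1-a$. For $u\in H$, define $u^+$ coordinatewise.

A \emph{box} is a nonempty product set $B=\prod_iB_i\subset H$. For boxes $B,B'$, call a coordinate $i$ \emph{forward} if $B_i=\{a\}$ and $B'_i=\{a^+\}$ for some $a$. We write $B\to B'$ if at least $2k$ coordinates are forward.

\begin{lem}\label{boxes}
\begin{enumerate}[(1)]
\item The relation $\to$ is invariant under reflections, and $B\to B'$ and $B'\to B$ never hold together.
\item If $u\in B$, $u^+\in B'$ and $|B|,|B'|<2^k$, then $B\to B'$.
\end{enumerate}
\end{lem}

\begin{proof}
Invariance holds because $a\mapsto a^+$ commutes with reflections. No coordinate is forward in both directions, and there are only $4k-1$ coordinates, which gives (1). In (2), each box has fewer than $k$ factors that are not singletons, and every other coordinate is forward.
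\end{proof}

\section{Proof of Theorem~\ref{main1} and Theorem~\ref{main2}}\label{secmain}

The weight that we use at a single prime is described in the following proposition.

\begin{prop}\label{local}
Let $0<\epsilon<1/8$. If $p$ is sufficiently large in terms of $k$ and $\epsilon$, then there is a probability distribution $\Lambda_p$ on $\F_p^H$ such that:
\begin{enumerate}[(1)]
\item $\Lambda_p$ is reflection positive, and it is invariant under adding the same element of $\F_p$ to all entries;
\item $\Lambda_p(a,\ldots,a)\le p^{-(1/8-\epsilon)d}$ for every $a\in\F_p$;
\item if $\Lambda_p(x)>0$ and $x$ takes each value fewer than $2^k$ times, then $x_{u^+}-x_u$ is a nonzero square for every $u\in H$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main2}]
It is enough to prove the bound with exponent $7/8+2\epsilon$ for $0<\epsilon<1/16$. Choose $k$ with $2^k\epsilon\ge C+2$. Let $p_0\ge2^{d+1}$ be large enough for Proposition~\ref{local}. Put $t_i=p_i^{1/8-2\epsilon}$, and suppose that $A$ has density greater than $\prod_it_i^{-1}$.

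For $T\subset\{1,\ldots,N\}$, let $X_T=\prod_{i\in T}\F_{p_i}$. The product weight $\Lambda_T=\bigotimes_{i\in T}\Lambda_{p_i}$ is a reflection positive probability distribution on $X_T^H$. We abbreviate $\|\cdot\|_{\Lambda_T}$ to $\|\cdot\|_T$. By translation invariance, each entry $x_u$ is uniformly distributed under $\Lambda_T$. Thus Lemma~\ref{chess}, with $f=1$ and $|K|=1$, shows that $\|g\|_T$ is at least the mean of $g$ whenever $g\ge0$.

Consider the pairs $(T,f)$ in which $f:X_T\to\{0,1\}$ arises from $1_A$ by fixing the coordinates outside $T$. Choose one that maximizes
$$
\|f\|_T\prod_{i\in T}t_i.
$$
This quantity exceeds $1$ when no coordinate is fixed, and it is at most $1$ when $T=\emptyset$. Hence $T\ne\emptyset$ and $\|f\|_T>0$. Let $i\in T$ and $a\in\F_{p_i}$. Let $f_{i,a}$ be the function on $X_{T\setminus\{i\}}$ obtained by setting coordinate $i$ equal to $a$. Let $g_{i,a}$ be the function on $X_T$ that equals $f$ where coordinate $i$ is $a$, and vanishes elsewhere. By maximality, $\|f_{i,a}\|_{T\setminus\{i\}}\le t_i\|f\|_T$. Proposition~\ref{local}(2) then gives
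\begin{equation}\label{spread}
\|g_{i,a}\|_T=\Lambda_{p_i}(a,\ldots,a)^{1/d}\,\|f_{i,a}\|_{T\setminus\{i\}}\le p_i^{-\epsilon}\|f\|_T.
\end{equation}

Choose $x\in X_T^H$ at random, with probability $\Lambda_T(x)\prod_uf(x_u)/\|f\|_T^d$. Let $K\subset H$ have size $2^k$. By Lemma~\ref{chess} and \eqref{spread}, the probability that $x_u$ has $i$-th coordinate $a$ for all $u\in K$ is at most $p_i^{-2^k\epsilon}\le p_i^{-C-2}$. The probability that this happens for some $i$, $a$ and $K$ is therefore at most
$$
\sum_{i\in T}2^dp_i^{-C-1}\le\frac12.
$$
Take an outcome $x$ of positive probability for which it does not happen, and any $u\in H$. Then $f(x_u)=f(x_{u^+})=1$. By Proposition~\ref{local}(3), every coordinate of $x_{u^+}-x_u$ is a nonzero square. Restoring the fixed coordinates, we obtain a nonzero element of $(A-A)\cap\prod_iQ_{p_i}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
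Take $p_0\ge3$ from Theorem~\ref{main2} with $C=2$. Write $m=m_0m_1$, where $m_0$ is the product of the prime factors of $m$ below $p_0$. Then $m_0\ll_\epsilon1$ and $\sum_{p\mid m_1}p^{-2}\le1$. An element of $\Z_m$ that vanishes modulo $m_0$ and is a square modulo each $p\mid m_1$ is a square. Applying Theorem~\ref{main2} within each residue class modulo $m_0$, we get $r(m)\le m_0m_1^{7/8+\epsilon}$.
\end{proof}

\section{Proof of Proposition~\ref{local}}\label{seclocal}

In this section implied constants may depend on $k$ and $\epsilon$. Put
$$
q=p^{-7/8-\epsilon},\qquad s=pq=p^{1/8-\epsilon},\qquad R=d+\lceil d/\epsilon\rceil.
$$

A first attempt would give weight $q^b$ to each tuple that has $b$ distinct values and satisfies the required square conditions. The conditions that cross a cut then contribute character sums of uncertain sign. We split each such sum into two halves and dominate it by the squares of the halves. These squares are added to the weight, and they must in turn be treated at the other cuts. The definitions below describe all the terms that arise.

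\subsection{Diagrams and their halves}
A \emph{diagram} is an oriented graph $\Gamma$ on a set $V$, together with a map $\ell:H\to V$, such that no vertex outside $\ell(H)$ is isolated. The vertices outside $\ell(H)$ are called \emph{hidden}. The nonempty sets $\ell^{-1}(v)$ are the \emph{fibres}, and the diagram is \emph{boxed} if its fibres are boxes. We write $b(\Gamma)$ for the number of fibres and $e(\Gamma)$ for the number of edges. For $x\in\F_p^H$, define
$$
M_\Gamma(x)=q^{|V|}\sum_{\substack{z:V\to\F_p\text{ injective}\\ z\circ\ell=x}}\chi_\Gamma(z).
$$
This vanishes unless the level sets of $x$ are the fibres of $\Gamma$. Since $qp^{7/8}\le1$, Lemma~\ref{graphsum} gives
\begin{equation}\label{pointwise}
M_\Gamma(x)\ll_{|V|}q^{b(\Gamma)}.
\end{equation}

Fix a cut, with reflection $\theta$. A \emph{half} is an oriented graph $\sigma$ on a set $V$, together with a map $\ell:H_+\to V$ and an ordered set $S\subset V$ of \emph{roots}, such that
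\begin{itemize}
\item no edge joins two roots;
\item no vertex outside $\ell(H_+)$ is isolated;
\item there are $|S|$ vertex-disjoint paths from $\ell(H_+)$ to $S$.
\end{itemize}
In particular $|S|\le d/2$. A half is \emph{boxed} if the fibres of $\ell$ are boxes, and \emph{small} if $|V|\le R$. Its \emph{double} $\sigma^2$ is the diagram formed by gluing two copies of $\sigma$ along the roots. Here $u\in H_+$ is sent to $\ell(u)$ in the first copy, and $\theta u$ to $\ell(u)$ in the second. The double of a boxed half is boxed. For $F:\F_p^{H_+}\to\R$ and $y\in\F_p^S$, put
$$
F_\sigma(y)=q^{|V|-|S|/2}\sum_{\substack{z:V\to\F_p\text{ injective}\\ z|_S=y}}\chi_\sigma(z)F(z\circ\ell),\qquad |F|_\sigma=\bigg(\sum_yF_\sigma(y)^2\bigg)^{1/2}.
$$

Every diagram $\Gamma$ can be \emph{split} as follows. Take a set $S$ of minimum size meeting all paths from $\ell(H_+)$ to $\ell(H_-)$, and order it. Write $V=V_+\cup V_-$, where $V_+\cap V_-=S$, $\ell(H_\pm)\subset V_\pm$, and no edge joins $V_+\setminus S$ to $V_-\setminus S$. Let $\sigma_\pm$ be the graph induced on $V_\pm$, with the edges inside $S$ removed. We give both graphs the roots $S$, and we equip $\sigma_+$ with $\ell|_{H_+}$ and $\sigma_-$ with $(\ell\circ\theta)|_{H_+}$. By Menger's theorem there are $|S|$ disjoint paths from $\ell(H_+)$ to $\ell(H_-)$, each meeting $S$ exactly once. It follows that $\sigma_+$ and $\sigma_-$ are halves. Note that a double $\sigma^2$ has a splitting with $\sigma_+=\sigma_-=\sigma$.

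Let $\cH_+(\Gamma)$ be the set of halves $\tau$ with at most $|V(\Gamma)|$ vertices such that the map $\ell_\tau$ has the same fibres as $\ell|_{H_+}$, and $\ell_\tau(u)$ is a root whenever $\ell(u)\in\ell(H_-)$. Define $\cH_-(\Gamma)$ in the same way with $\ell\circ\theta$ in place of $\ell$. Then $\sigma_\pm\in\cH_\pm(\Gamma)$ for every splitting.

\begin{lem}\label{factor}
For every splitting of a diagram $\Gamma$ and all $F,G:\F_p^{H_+}\to\R$,
$$
M_\Gamma(F,G)=\sum_{y\in\F_p^S}\chi_{\Gamma[S]}(y)F_{\sigma_+}(y)G_{\sigma_-}(y)+O_{|V|}\Big(p^{-1/2}\max_{\tau\in\cH_+(\Gamma)}|F|_\tau\max_{\tau\in\cH_-(\Gamma)}|G|_\tau\Big).
$$
The sum over $y$ is at most $|F|_{\sigma_+}|G|_{\sigma_-}$ in absolute value.
\end{lem}

\begin{proof}
The last assertion is Cauchy--Schwarz. We prove the first by induction on $|V|$.

The sum over $y$ runs over pairs of injective maps on $V_+$ and $V_-$ that agree on $S$, each pair having weight $q^{|V|}$. The coincidences between two such maps form a partial matching $\pi$ between $V_+\setminus S$ and $V_-\setminus S$. The empty matching contributes $M_\Gamma(F,G)$.

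Suppose that $|\pi|=j\ge1$. Identify the matched vertices. This creates no loops. Whenever two edges now join the same pair of vertices, delete both; their factors multiply to a constant sign. We claim that at most $2j$ hidden vertices of the new graph are isolated. An unmatched vertex outside $S$ keeps all its edges, and there are $j$ identified vertices. A hidden vertex $v\in S$ has a predecessor in $V_+\setminus S$ on one of the disjoint paths from $\ell(H_+)$ to $S$. It can become isolated only if this predecessor is matched. The predecessors are distinct, so there are at most $j$ such $v$. This proves the claim.

Delete the isolated hidden vertices to obtain a diagram $\Gamma_\pi$. Summing over the value of a deleted vertex, with its weight $q$, gives a constant factor between $0$ and $s$. Hence $\pi$ contributes $\lambda M_{\Gamma_\pi}(F,G)$, where
$$
|\lambda|\le q^js^{2j}=(s^3/p)^j\le p^{-1/2}.
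$$
The diagram $\Gamma_\pi$ has fewer vertices than $\Gamma$. Also $\cH_\pm(\Gamma_\pi)\subset\cH_\pm(\Gamma)$, because no two vertices of $V_+$, or of $V_-$, were identified. By induction, $M_{\Gamma_\pi}(F,G)$ is bounded by a constant times the product of the two maxima. Summing over $\pi$ finishes the proof.
\end{proof}

Halves with many vertices are negligible. This is why finitely many diagrams will suffice.

\begin{lem}\label{large}
Let $\tau$ be a half with $R<|V|\le2R$. Let $\iota$ be the edgeless half on the vertex set $\ell_\tau(H_+)$, with the same map $\ell_\tau$, in which every vertex is a root. Then $|F|_\tau\ll p^{-1/2}|F|_\iota$ for all $F$.
\end{lem}

\begin{proof}
Let $\Omega$ be the set of $x\in\F_p^{H_+}$ whose level sets are the fibres of $\tau$, and let $\nu=(\sum_{x\in\Omega}F(x)^2)^{1/2}$. Then $|F|_\iota\ge q^{d/4}\nu\ge p^{-d/4}\nu$. Write $F_\tau(y)=\sum_{x\in\Omega}K(x,y)F(x)$. There are $v\ge d/\epsilon$ vertices outside $\ell_\tau(H_+)\cup S$, so Lemma~\ref{graphsum} gives $K(x,y)\ll q^vp^{7v/8}\le p^{-d}$. As $K$ has at most $p^d$ entries, $|F|_\tau\ll p^{-d/2}\nu\le p^{-d/4}|F|_\iota$.
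\end{proof}

\subsection{Ordering the diagrams}
Let $\cD$ be the finite set of isomorphism classes of boxed diagrams with at most $2R$ vertices. Isomorphisms must respect orientations and the map $\ell$, and for halves also the ordered roots. For $\Gamma\in\cD$, define
$$
\psi(\Gamma)=\sum_W\ \sum_{\phi:\Gamma\to W}\omega_{V(W)}(\phi\circ\ell).
$$
Here $W$ runs over representatives of the nonempty oriented graphs with at most $2R$ vertices, $\phi$ runs over homomorphisms of directed graphs, and $\omega$ is given by Lemma~\ref{strict}. The definition does not involve a cut.

\begin{lem}\label{convex}
Suppose that $\Gamma\in\cD$ splits into small halves $\sigma_\pm$ along a set $S$ that spans no edge. Then $\psi(\sigma_+^2)+\psi(\sigma_-^2)\ge2\psi(\Gamma)$, and equality implies that $\sigma_+$ and $\sigma_-$ are isomorphic.
\end{lem}

\begin{proof}
For $y\in V(W)^S$ and $x\in V(W)^{H_+}$, let $h^\pm_{W,y}(x)$ count the homomorphisms $\sigma_\pm\to W$ that send the roots to $y$ and the vertex labelled $u$ to $x_u$, for each $u\in H_+$. A homomorphism from $\Gamma$ is the same as a pair of homomorphisms from its halves that agree on $S$, and likewise for the doubles. Therefore
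$$
\psi(\sigma_+^2)+\psi(\sigma_-^2)-2\psi(\Gamma)=\sum_{W,y}\omega_{V(W)}\big(h^+_{W,y}-h^-_{W,y},\,h^+_{W,y}-h^-_{W,y}\big)\ge0.
$$
If equality holds, then $h^+_{W,y}=h^-_{W,y}$ for all $W$ and $y$, and we finish with an argument of Lov\'asz \cite{L67}. For every subgraph of $\sigma_+$ containing its labelled vertices and roots, the two halves have equally many homomorphisms into that subgraph preserving labels and roots. By M\"obius inversion, they have equally many whose image is all of $\sigma_+$. The identity is one of these, so $\sigma_-$ maps onto $\sigma_+$, surjectively on vertices and edges. By symmetry $\sigma_+$ maps onto $\sigma_-$, and hence both maps are isomorphisms.
\end{proof}

Put $\Psi(\Gamma)=(-b(\Gamma),-e(\Gamma),\psi(\Gamma))$, and compare these triples lexicographically. Let $L>1$ be a large constant. If $\Psi(\Gamma)$ is the $j$-th smallest value of $\Psi$ on $\cD$, set $c(\Gamma)=L^{3^j}$. Then $c(\Gamma)\ge1$, and
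\begin{equation}\label{gap}
\Psi(\Gamma')>\Psi(\Gamma)\quad\Longrightarrow\quad c(\Gamma')\ge L\,c(\Gamma)^2.
\end{equation}
We will choose $L$ in terms of $k$ and $\epsilon$, and then take $p$ large. Dependence of a constant on $L$ is shown by a subscript.

For $\Gamma\in\cD$, let $I_\Gamma(x)$ be the indicator of the following condition: $x_v-x_u$ is a nonzero square whenever $u\in B$ and $v\in B'$ for fibres $B\to B'$ of $\Gamma$. Our unnormalized weight is
$$
\Lambda=\sum_{\Gamma\in\cD}c(\Gamma)\,I_\Gamma M_\Gamma.
$$
It is translation invariant. For any reflection $\theta$, replacing $\ell$ by $\ell\circ\theta$ permutes $\cD$ and preserves $\Psi$. By Lemma~\ref{boxes}(1), it follows that $\Lambda(x\circ\theta)=\Lambda(x)$, so the form of $\Lambda$ is symmetric at every cut.

\subsection{Positivity at a cut}
Fix a cut, say in coordinate $i$, and a function $F:\F_p^{H_+}\to\R$. For $\Gamma\in\cD$, let $I_\Gamma^+:\F_p^{H_+}\to\{0,1\}$ impose only those conditions of $I_\Gamma$ that have $u,v\in H_+$. Define $I_\Gamma^-$ likewise with $\ell\circ\theta$ in place of $\ell$. For a small boxed half $\tau$ we have $\tau^2\in\cD$, and we write $I_\tau=I^+_{\tau^2}=I^-_{\tau^2}$. Set
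$$
\cN=\max_\tau\ c(\tau^2)^{1/2}\,|I_\tau F|_\tau,
$$
where $\tau$ runs over the small boxed halves.

\begin{lem}\label{compare}
Let $\Gamma\in\cD$ and $\tau\in\cH_+(\Gamma)$.
\begin{enumerate}[(1)]
\item If $\tau$ is small, then $|I^+_\Gamma F|_\tau\le\cN$. Otherwise $|I^+_\Gamma F|_\tau\ll p^{-1/2}\cN$.
\item If $\tau$ is small and no fibre of $\Gamma$ contained in $H_+$ is sent to a root of $\tau$, then $I_\tau=I^+_\Gamma$.
\item Let $\tau$ be small. Suppose that either $b(\tau^2)<b(\Gamma)$, or $I_\tau=I_\Gamma^+$ and $\Psi(\tau^2)>\Psi(\Gamma)$. Then $c(\Gamma)\,|I_\Gamma^+F|_\tau\le L^{-1/2}\cN$.
\end{enumerate}
The corresponding statements hold for $\cH_-(\Gamma)$ and $I_\Gamma^-$.
\end{lem}

\begin{proof}
Suppose first that $\tau$ is small. For a fibre $B$ of $\Gamma$ that meets $H_+$, let $\widetilde B$ be the fibre of $\tau^2$ containing $B\cap H_+$. The boxes $B$ and $\widetilde B$ agree outside coordinate $i$. If $B\cap H_+$ is not sent to a root, then $B\subset H_+$ and $\widetilde B=B$. If it is sent to a root, then $\widetilde B_i$ is not a singleton. Hence $\widetilde B\to\widetilde B'$ implies $B\to B'$. Under the hypothesis of (2), in the second case $B$ meets both sides, so $B_i$ is not a singleton either. The converse implication then holds as well, which proves (2).

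In general, at points whose level sets are the fibres of $\tau$, the function $I_\Gamma^+$ is $I_\tau$ times some factors $(1+\chi(x_v-x_u))/2$, one for each additional pair $B\to B'$. So it is an average of functions $I_\tau\chi_E$, where $E$ is a set of edges inside $\ell_\tau(H_+)$. Let $\tau'$ arise from $\tau$ by toggling each pair of $E$ that does not lie inside $S$: the edge is deleted if the pair is already joined, and added otherwise. The pairs inside $S$ only change the signs of the values $(\,\cdot\,)_\tau(y)$, and therefore
$$
|I_\tau\chi_EF|_\tau=|I_\tau F|_{\tau'}.
$$
The paths from $\ell_\tau(H_+)$ to $S$ may be shortened to meet $\ell_\tau(H_+)$ only once, so $\tau'$ is again a small boxed half. It has $I_{\tau'}=I_\tau$ and $b(\tau'^2)=b(\tau^2)$. By the triangle inequality,
$$
|I_\Gamma^+F|_\tau\le\max_{\tau'}c(\tau'^2)^{-1/2}\,\cN.
$$
This gives the first half of (1). Together with \eqref{gap} it gives (3) when $b(\tau^2)<b(\Gamma)$. The other case of (3) is immediate from \eqref{gap} and the definition of $\cN$.

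If $\tau$ is not small, apply Lemma~\ref{large} to $I_\Gamma^+F$. The half $\iota$ is small and belongs to $\cH_+(\Gamma)$, so the rest of (1) follows.
\end{proof}

\begin{lem}\label{positive}
If $L$ is sufficiently large, and $p$ is sufficiently large in terms of $L$, then $\Lambda(F,F)\ge2^{-d^2-1}\cN^2$.
\end{lem}

\begin{proof}
Let $\Gamma\in\cD$. Let $P$ be the set of pairs of fibres $B\to B'$ in which one fibre lies in $H_+$ and the other in $H_-$. In every other pair, the two fibres meet a common side. Expanding the factors $(1+\chi)/2$ belonging to $P$, we get
$$
(I_\Gamma M_\Gamma)(F,F)=2^{-|P|}\sum_{E\subset P}\pm M_{\Gamma_E}(I^+_\Gamma F,I^-_\Gamma F).
$$
Here $\Gamma_E$ is obtained from $\Gamma$ by toggling the pairs in $E$, and the sign is $+$ when $E=\emptyset$. Note that $\cH_\pm(\Gamma_E)=\cH_\pm(\Gamma)$.

For each pair $(\Gamma,E)$, choose a splitting $S,\sigma_+,\sigma_-$ of $\Gamma_E$. By Lemma~\ref{factor} and Lemma~\ref{compare}(1),
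\begin{equation}\label{total}
\Lambda(F,F)=\sum_{\Gamma,E}T(\Gamma,E)+O_L(p^{-1/2}\cN^2),
\end{equation}
where
$$
T(\Gamma,E)=\pm2^{-|P|}c(\Gamma)\sum_y\chi_{\Gamma_E[S]}(y)\,(I_\Gamma^+F)_{\sigma_+}(y)\,(I_\Gamma^-F)_{\sigma_-}(y).
$$
We claim that every term satisfies
\begin{equation}\label{each}
T(\Gamma,E)\ge-\big(L^{-1/2}+O_L(p^{-1/2})\big)\cN^2.
\end{equation}
We have $|T(\Gamma,E)|\le c(\Gamma)\,|I_\Gamma^+F|_{\sigma_+}|I_\Gamma^-F|_{\sigma_-}$. So Lemma~\ref{compare} gives \eqref{each} if one of the halves is not small, or if part (3) of that lemma applies to one of them. Assume from now on that both halves are small and that part (3) applies to neither.

Call a vertex \emph{one-sided} if it has a fibre contained in $H_+$ or in $H_-$. Each fibre of $\Gamma$ contributes $2$ to $b(\sigma_+^2)+b(\sigma_-^2)$, except that the fibre of a one-sided vertex in $S$ contributes $1$. By assumption $b(\sigma_\pm^2)\ge b(\Gamma)$. Hence $S$ contains no one-sided vertex, and $b(\sigma_\pm^2)=b(\Gamma)$. Lemma~\ref{compare}(2) now gives $I_{\sigma_\pm}=I_\Gamma^\pm$, and our assumption forces
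\begin{equation}\label{nothigher}
\Psi(\sigma_\pm^2)\le\Psi(\Gamma).
\end{equation}
No pair in $P$ is an edge of $\Gamma_E$, since $S$ would have to contain one of its ends. So the toggling only deleted edges, and
$$
e(\sigma_+^2)+e(\sigma_-^2)=2e(\Gamma)-2|E|-2e(\Gamma_E[S]).
$$
By \eqref{nothigher}, $e(\sigma_\pm^2)\ge e(\Gamma)$. Thus $E=\emptyset$, the set $S$ spans no edge, and $e(\sigma_\pm^2)=e(\Gamma)$. Using \eqref{nothigher} once more, we get $\psi(\sigma_\pm^2)\le\psi(\Gamma)$. By Lemma~\ref{convex} the two halves are isomorphic. Consequently
$$
T(\Gamma,E)=2^{-|P|}c(\Gamma)\,|I_{\sigma_+}F|_{\sigma_+}^2\ge0,
$$
and \eqref{each} is proved.

Finally, let $\tau$ attain the maximum defining $\cN$. For the pair $(\tau^2,\emptyset)$, choose the splitting with $\sigma_+=\sigma_-=\tau$. Then $T(\tau^2,\emptyset)\ge2^{-d^2}\cN^2$. The number of terms in \eqref{total} is at most $2^{d^2}|\cD|$, which does not depend on $L$. The lemma now follows from \eqref{each}.
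\end{proof}

\subsection{Completion of the proof}
Lemma~\ref{positive} holds for every cut and every $F$, so $\Lambda$ is reflection positive.

Next we check that $\Lambda\ge0$. If $\Lambda(x)\ne0$, then the level sets of $x$ are boxes, say $b$ of them. Only the diagrams with these fibres contribute to $\Lambda(x)$, and they all have $I_\Gamma(x)=1$. Exactly one of them is edgeless, and it has $M_\Gamma(x)=q^b$. By \eqref{gap}, its coefficient is at least $L$ times the coefficient of each of the others. By \eqref{pointwise}, it outweighs their sum when $L$ is large. Hence $\Lambda(x)>0$. If moreover every level set has size less than $2^k$, then Lemma~\ref{boxes}(2) and $I_\Gamma(x)=1$ show that $x_{u^+}-x_u$ is a nonzero square for all $u$. We now fix $L$.

It remains to normalize. Apply Lemma~\ref{positive} with $F=1$, and bound $\cN$ from below using the half $\tau$ that has $\ell$ injective, no edges and no roots. This gives
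$$
\sum_x\Lambda(x)\gg\bigg(q^{d/2}\sum_{z:H_+\to\F_p\text{ injective}}I_\tau(z)\bigg)^2.
$$
By Lemma~\ref{boxes}(1), $I_\tau$ is a product of factors $(1+\chi)/2$ over the edges of an oriented graph. On expanding it, the constant term contributes $\gg p^{d/2}$ to the inner sum. Every other term contributes $O(p^{d/2-1/4})$ by Lemma~\ref{graphsum}. Therefore $\sum_x\Lambda(x)\gg s^d$. On the other hand, $\Lambda(a,\ldots,a)\ll_Lq$ by \eqref{pointwise}, and $q\to0$ as $p\to\infty$. For large $p$, the distribution $\Lambda_p=\Lambda/\sum_x\Lambda(x)$ thus satisfies $\Lambda_p(a,\ldots,a)\le s^{-d}$. It has all three required properties.\qed

\section{Concluding remarks}\label{conclusion}

We have lowered the exponent for square-difference-free sets modulo a squarefree integer from $1-c$ to $7/8+o(1)$. We end with the limitations of the argument and some questions.

\begin{itemize}
\item Ruzsa's conjecture is still open, even in the form $r(m)\le m^{1/2+o(1)}$. Our exponent is that of Lemma~\ref{graphsum}, and it would be interesting to find the best exponent in that lemma. It cannot be less than $3/4$: if $\Gamma$ is a $4$-cycle and $V_0=\emptyset$, the sum equals $\pm p(p-1)(p-3)$. So reaching $1/2$ requires more than a better character sum estimate of this kind.

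\item The constants are effective but enormous, since the primes below $p_0$ are treated trivially. For the same reason, the proof gives no comparable exponent for moduli divisible by high powers of small primes. We make no claim about the exponent for subsets of $\{1,\ldots,X\}$.

\item Corollary~\ref{corD} allows $N$ to be any fixed power of $p$, and this restriction enters only through the union bound in Section~\ref{secmain}. We do not know whether it can be removed. Equivalently, we ask whether the Sperner capacity of the Paley tournament is at most $p^{7/8+o(1)}$.
\end{itemize}

\end{document}
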